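\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title[Elliptic tails and Seshadri constants]{Elliptic tails and multipoint Seshadri constants on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
OpenAI recently proved that the Seshadri constant of a polarized surface at $r$ very general points attains the volume bound once $r$ exceeds a threshold depending on the polarization.
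We determine these constants for every $r$ and every ample real class on a very general ruled surface of genus $g\geq2$ with any prescribed invariant $e$.
If $F$ is a fiber, then
$$
\eps(L;p_1,\ldots,p_r)=\min\Bigl\{L\cdot F,\ \sqrt{L^2/r}\Bigr\}.
$$
The formula covers unstable bundles, and it fails in genus $0$ and $1$.
More generally, we characterize the nef classes on the blow-up whose multiplicities take at most $g-1$ values strictly between $0$ and $L\cdot F$.
The main tool is a balancing principle for weighted multiplicities, valid on every nontrivial ruled surface of positive genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample real class on a smooth complex projective surface $X$, and let $X_r$ be the blow-up of $X$ at distinct points $p_1,\ldots,p_r$, with exceptional curves $E_i$.
We use the same letter for a class on $X$ and its pullback.
The multipoint Seshadri constant is
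$$
\eps(L;p_1,\ldots,p_r)=\sup\{m\geq0: L-m(E_1+\cdots+E_r)\text{ is nef}\}.
$$
It is at most $\sqrt{L^2/r}$.
If $X$ is ruled with fiber $F$, it is also at most $L\cdot F$.
For the corresponding symplectic packing problem over a base of positive genus, Biran showed that these are the only obstructions \cite{Biran}.
The analogue of Nagata's problem for ruled surfaces is to decide whether the same holds for Seshadri constants.

OpenAI recently proved Nagata's conjecture \cite{OAI1}, and showed that on every polarized surface the volume bound is attained at sufficiently many very general points \cite{OAI2}.
Explicit thresholds are due to Bruce \cite{Bruce} and to Laface and Ugaglia \cite{LU}: on a ruled surface, $r\geq4q^2L^2$ suffices if $qL$ is very ample.
Rollenske \cite{Rollenske} and Cao \cite{Cao} treat small numbers of points for particular polarizations, mainly on cyclic covers and complete intersections.
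For ruled surfaces, Fuentes Garc\'ia computed the one-point constants when the base has genus at most one or the invariant is positive \cite{FG}.
Hanumanthu, Jacob, Suhas and Singh proposed a classification of the negative curves on very general blow-ups of ruled surfaces \cite[Conjecture~2.1]{HJSS}.

In this note we solve the multipoint problem for the very general ruled surface of each genus $g\geq2$ and each invariant.
Fix an integer $e$ and consider extensions
\begin{equation}\label{eq:extension}
0\longrightarrow N\longrightarrow V\longrightarrow\cO_C\longrightarrow0,\qquad \deg N=e,
\end{equation}
on a smooth curve $C$ of genus $g$.
The surface $X=\PP(V)$ of lines in $V$ contains the section $S=\PP(N)$, with $S^2=-e$.
We call $X$ \emph{very general of type $(g,e)$} if $C$, $N$ and the extension class are very general.
Every ruled surface with invariant $e$ arises from an extension \eqref{eq:extension}, and for $e\geq-g$ the very general surface of type $(g,e)$ has invariant $e$; see \cite[Section~V.2]{Hartshorne} and \cite{LN}.

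\begin{theorem}\label{thm:seshadri}
Let $X$ be very general of type $(g,e)$, with $g\geq2$.
Let $r\geq1$ and let $p_1,\ldots,p_r\in X$ be very general.
Then every ample real class $L$ satisfies
$$
\eps(L;p_1,\ldots,p_r)=\min\Bigl\{L\cdot F,\ \sqrt{L^2/r}\Bigr\}.
$$
\end{theorem}

Thus the volume bound is attained exactly when $r\geq L^2/(L\cdot F)^2$.
In particular, it is attained by every ample line bundle for $r\geq L^2$, so these surfaces satisfy the Nagata--Biran--Szemberg conjecture with its explicit threshold.
For example, if $e=1$ and $L=2S+3F$, the constant is $2$ for $r=1$ and $\sqrt{8/r}$ for all $r\geq2$.

Theorem~\ref{thm:seshadri} is the case of equal multiplicities in the following criterion.

\begin{theorem}\label{thm:nef}
Let $X$ and $p_1,\ldots,p_r$ be as in Theorem~\ref{thm:seshadri}.
Let $L$ be a real class with $L\cdot F>0$, and let $m_1,\ldots,m_r$ be real numbers which take at most $g-1$ distinct values in the open interval $(0,L\cdot F)$.
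Then $L-\sum m_iE_i$ is nef if and only if
$$
L\cdot S\geq0,\qquad 0\leq m_i\leq L\cdot F\ \text{ for all }i,\qquad \sum_{i=1}^r m_i^2\leq L^2.
$$
\end{theorem}

\begin{corollary}\label{cor:negative}
Let $\Gamma\subset X_r$ be an irreducible curve with $\Gamma^2<0$, other than $S$ and the components of fibers.
Then the numbers $\Gamma\cdot E_i$ take at least $g$ distinct values in $(0,\Gamma\cdot F)$.
In particular, there is no such curve if $r\leq g-1$.
\end{corollary}

This proves \cite[Conjecture~2.1]{HJSS} on our surfaces for curves with few distinct multiplicities.
We do not prove that conjecture for arbitrary multiplicities when $r\geq g$.

The proof degenerates $C$ to an elliptic curve with $g-1$ elliptic tails, in the manner of limit linear series \cite{EH}, and has two parts.
On a tail, theta functions convert a group of points of equal multiplicity into a single weighted vanishing condition at the node.
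This is the argument of \cite{OAI1}, as explained by Tevelev \cite{Tevelev}, with a fractional degree in place of the degree of a normal bundle.
On the central component, the weighted conditions define a semistable parabolic bundle in the sense of \cite{MS}, and semistability can be tested on sections of the ruling.
This second part is what allows arbitrary $L$ and $e$.
Semistable bundles were used earlier to bound multiplicities in interpolation problems by Petrakiev \cite{Petrakiev}.

Section~\ref{sec:principle} treats the central component and Section~\ref{sec:tail} treats the tails.
They are joined in Section~\ref{sec:degeneration}, and Section~\ref{sec:proof} deduces the results stated above.

\section{The balancing principle}\label{sec:principle}

Let $Y\to B$ be a ruled surface, let $z$ be a local parameter at $q\in B$, and let $\varphi$ be a formal section of $Y$ over $q$.
Choose a formal fiber coordinate $y$ with $\varphi=\{y=0\}$.
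For $\delta>0$ put
$$
v_{\varphi,\delta}\Bigl(\sum c_{aj}z^ay^j\Bigr)=\min\{a+\delta j:c_{aj}\neq0\}.
$$
This valuation depends only on $\delta$ and on $\varphi$ modulo $z^{\lceil\delta\rceil}$.
Generality of $\varphi$ refers to this finite jet.
We evaluate effective divisors through their local equations.

\begin{proposition}[Balancing principle]\label{prop:balance}
Suppose that $B$ has positive genus and that $Y$ is not the trivial $\PP^1$-bundle.
Let $L$ be a nef class on $Y$ with
$$
L\cdot F=1,\qquad L^2=\delta_1+\cdots+\delta_h,
$$
where the $\delta_i$ are positive rational numbers.
Let $\varphi_1,\ldots,\varphi_h$ be general formal sections over distinct points $q_1,\ldots,q_h\in B$.
If $\Delta\equiv kL+cF$ is an effective divisor with $k>0$ and
$$
v_{\varphi_i,\delta_i}(\Delta)\geq k\delta_i\quad\text{for all }i,
$$
then $c\geq0$.
\end{proposition}

We first bound the contact of sections with the $\varphi_i$.

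\begin{lemma}\label{lem:sections}
In this situation, let $\Gamma$ be a section of $Y$ and let $c_i\geq0$ be its order of contact with $\varphi_i$.
Then
$$
\sum_{i=1}^h\min\{c_i,\delta_i\}\leq L\cdot\Gamma.
$$
\end{lemma}

\begin{proof}
Put $n=\Gamma^2$.
Since $L-\Gamma$ is numerically a multiple of $F$, we have
\begin{equation}\label{eq:degree}
L\cdot\Gamma=\frac{L^2+n}{2}.
\end{equation}
If $n\geq L^2$, this is at least $\sum\delta_i$ and we are done.
As $L$ is nef, only the finitely many integers with $-L^2\leq n<L^2$ remain.

The sections of square $n$ form a scheme $H_n$ of finite type, and we claim that $\dim H_n\leq\max\{n,0\}$.
Its tangent space at a section is the space of global sections of the normal bundle, which has degree $n$.
This space is zero for $n<0$.
It has dimension at most $n$ for $n>0$, because $B$ has positive genus.
Distinct sections of square zero are numerically equivalent and hence disjoint, and three disjoint sections would trivialize $Y$.
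This proves the claim.

Let $0\leq l_i\leq\lceil\delta_i\rceil$ be integers.
Tuples of formal sections over the $q_i$, taken modulo the $l_i$-th powers of the local parameters, form an irreducible variety of dimension $\sum l_i$.
The map from $H_n$ to this variety is not dominant if $\sum l_i>\max\{n,0\}$.
General $\varphi_i$ avoid the images of these finitely many nondominant maps.
Taking $l_i=\min\{c_i,\lceil\delta_i\rceil\}$, we get
$$
\sum_i\min\{c_i,\delta_i\}\leq\sum_i l_i\leq\max\{n,0\}\leq\frac{L^2+n}{2}.
$$
By \eqref{eq:degree}, this is the assertion.
\end{proof}

We now use the standard passage from parabolic bundles to equivariant bundles on a ramified cover; compare \cite{Biswas}.

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Choose $n\geq1$ with $n\delta_i\in\ZZ$ for all $i$.
Extracting an $n$-th root of a rational function with simple zeros at the $q_i$ gives a cyclic cover $B'\to B$ of degree $n$, totally ramified over each $q_i$.
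Near such a point write $z=w^n$.
On $Y\times_BB'$ perform $n\delta_i$ successive elementary transformations centered on the pullback of $\varphi_i$, that is, substitute
$$
y=w^{n\delta_i}y'.
$$
The Galois group acts on the resulting ruled surface $Y'\to B'$.

An elementary transformation lowers the square of a section by one if the section contains the center, and raises it by one otherwise.
Over $q_i$, the pullback of a section $\Gamma\subset Y$ passes through exactly $n\min\{c_i,\delta_i\}$ of the successive centers.
By \eqref{eq:degree} and Lemma~\ref{lem:sections}, its transform on $Y'$ has square
$$
n\Gamma^2+n\sum_i\bigl(\delta_i-2\min\{c_i,\delta_i\}\bigr)
=2n\Bigl(L\cdot\Gamma-\sum_i\min\{c_i,\delta_i\}\Bigr)\geq0.
$$
A negative section of $Y'$ would be unique, hence Galois invariant, and so would be the transform of a section of $Y$.
Therefore $Y'$ has no negative section.
In characteristic zero this implies that every effective divisor on $Y'$ has nonnegative square \cite[Propositions~V.2.20 and~V.2.21]{Hartshorne}.

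Over $q_i$ the divisor $\Delta$ has an equation $f(z,y)$ of degree at most $k$ in $y$.
By hypothesis,
$$
w^{-nk\delta_i}f(w^n,w^{n\delta_i}y')
$$
has regular coefficients.
These equations, together with the pullback of $\Delta$ elsewhere, define an effective divisor $\Delta'$ on $Y'$.
Numerically, each elementary transformation subtracts $k$ times the exceptional curve and then contracts a curve orthogonal to the resulting class, so it lowers the square by $k^2$.
Hence
$$
0\leq(\Delta')^2=n\Delta^2-nk^2\sum_i\delta_i=2nkc,
$$
and $c\geq0$.
\end{proof}

\section{Theta functions on an elliptic tail}\label{sec:tail}

In this section we fix an integer $r\geq1$ and a real number $0<m\leq1$, and put
$$
\delta=rm^2,\qquad \theta=rm-\frac\delta2.
$$
Consider the triangle
$$
P=\Bigl\{(a,j)\in\RR^2: j\geq0,\ |a-\theta j|\leq\frac{\delta(1-j)}2\Bigr\}.
$$
The next two statements adapt the interpolation argument of \cite{OAI1,Tevelev}.
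We give the proofs because $\delta$ need not be an integer.

\begin{lemma}\label{lem:triangle}
Let $f(x,y)$ be a nonzero Laurent polynomial with exponents in $\kappa P$, where $\kappa>0$.
If $f$ has multiplicity at least $\mu$ at $r$ distinct points $(x_i,1)$ with $x_i\neq0$, then $\mu\leq\kappa m$.
\end{lemma}

\begin{proof}
The vertices of $P$ are $(\pm\delta/2,0)$ and $(\theta,1)$, and $\theta\geq\delta/2$ because $m\leq1$.
The projection of $P$ to the first axis has length $rm$.
Its longest vertical chord lies over $\delta/2$ and has length $m$.
Hence, for $0\leq l\leq\kappa m$, the vertical chords of $\kappa P$ of length at least $l$ lie over an interval of length $r(\kappa m-l)$.

Write $f=\sum_a x^aR_a(y)$, and let $(y-1)^l$ be the largest power of $y-1$ dividing $f$.
It divides every $R_a$, so the exponents of each nonzero $R_a$ span an interval of length at least $l$.
Thus $l\leq\kappa m$, and the restriction of $f/(y-1)^l$ to $y=1$ is a nonzero Laurent polynomial with at most $r(\kappa m-l)$ zeros in $\CC^*$, counted with multiplicity.
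It vanishes to order at least $\mu-l$ at each $x_i$, which gives $\mu\leq\kappa m$.
\end{proof}

For a line bundle $A$ on a curve, we view $\sum f_jy^j$, with $f_j$ a section of $A^{-j}$, as a function on the total space of $A$.

\begin{proposition}\label{prop:tail}
Let $k\geq1$ and $\mu>m(k+2/\delta)$ be integers.
There are an elliptic curve $T$, a point $q\in T$, a nontrivial line bundle $A$ of degree zero, and $r$ points of the total space of $A$ over distinct points of $T\setminus\{q\}$, such that no nonzero function
$$
f=\sum_{j=0}^kf_jy^j,\qquad f_j\in H^0\bigl(T,A^{-j}(\lfloor\delta(k-j)\rfloor q)\bigr),
$$
has multiplicity at least $\mu$ at all $r$ points.
\end{proposition}

\begin{proof}
For $0\leq j\leq k$, one of the two integers $d_j$ with
$$
\delta(k-j)<d_j\leq\delta(k-j)+2
$$
satisfies $j\theta+d_j/2\notin\ZZ$.
With this choice,
$$
I_j=\{a\in\ZZ:|a-j\theta|<d_j/2\}
$$
has exactly $d_j$ elements, and $(a,j)\in(k+2/\delta)P$ for $a\in I_j$.
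Choose an irrational $\theta'$ so close to $\theta$ that it defines the same sets $I_j$.

For a real number $0<Q<1$ let $T=\CC^*/Q^{\ZZ}$, and let $A$ be the quotient of $\CC^*\times\CC$ by $(x,y)\mapsto(Qx,Q^{-\theta'}y)$.
This line bundle has degree zero, and it is nontrivial because $\theta'\notin\ZZ$.
The series
$$
\vartheta(x)=\sum_{l\in\ZZ}Q^{l^2/2}x^l
$$
satisfies $\vartheta(Qx)=Q^{-1/2}x^{-1}\vartheta(x)$ and has a single simple zero $q$ on $T$.
For $a\in I_j$ put
$$
h_{a,j}(x)=\sum_{l\equiv a\ (\mathrm{mod}\ d_j)}Q^{((l-j\theta')^2-(a-j\theta')^2)/(2d_j)}\,x^l.
$$
Comparing coefficients gives
$$
h_{a,j}(Qx)=Q^{j\theta'-d_j/2}x^{-d_j}h_{a,j}(x).
$$
Hence the functions $h_{a,j}/\vartheta^{d_j}$ are sections of $A^{-j}(d_jq)$.
For fixed $j$ there are $d_j$ of them, and their numerators have disjoint sets of exponents, so they form a basis.

Since $|a-j\theta'|<d_j/2$, the exponent of $Q$ in $h_{a,j}$ is positive for $l\neq a$.
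Thus, as $Q\to0$,
$$
\frac{h_{a,j}(x)}{\vartheta(x)^{d_j}}\,y^j\longrightarrow x^ay^j
$$
locally uniformly on $\CC^*\times\CC$.
Fix distinct $x_1,\ldots,x_r$ on the unit circle.
By Lemma~\ref{lem:triangle}, taking jets of order $\mu-1$ at the points $(x_i,1)$ is injective on the span of the limiting monomials.
Injectivity persists for small $Q$.
The functions in the statement belong to the resulting space, because $d_j>\delta(k-j)$.
\end{proof}

\section{The degeneration and very general points}\label{sec:degeneration}

We first make the meaning of very general precise.
The pairs $(C,N)$ with
\begin{equation}\label{eq:nonspecial}
h^1(C,N)=\max\{0,g-1-e\},
\end{equation}
equipped with a marked point and a level structure, form an irreducible variety.
The spaces $H^1(C,N)$ form a vector bundle over it.
Adding $r$ distinct points of $\PP(V)$, we obtain an irreducible variety carrying a smooth projective family of blow-ups $X_r$.
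The locus where a given integral numerical class is effective is closed, and we discard all such loci which are proper.
Consequently, if a class is not effective on one geometric fiber of the family, over any algebraically closed extension of $\CC$, then it is not effective on the very general $X_r$.

Divide the $r$ points into $h$ nonempty groups.
Let the $i$-th group have $r_i$ points, and let $\mathbf E_i$ be the sum of its exceptional curves.
In this section $m_i$ denotes a weight attached to the $i$-th group.
Assume that, for some $s\leq g-1$,
\begin{equation}\label{eq:groups}
0<m_i<1\quad(i\leq s),\qquad m_i=r_i=1\quad(i>s).
\end{equation}
Assume also that the numbers $\delta_i=r_im_i^2$ are rational, and that $L=S+bF$ satisfies
\begin{equation}\label{eq:numerical}
L^2=\sum_{i=1}^h\delta_i,\qquad L\cdot S\geq0.
\end{equation}

\begin{proposition}\label{prop:empty}
Let $k\geq1$, $d$ and $\mu_1,\ldots,\mu_h$ be integers with
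$$
d+g<kb,\qquad \mu_i>m_i(k+2/\delta_i).
$$
Then $kS+dF-\sum\mu_i\mathbf E_i$ is not the class of an effective divisor on the very general $X_r$.
\end{proposition}

We shall construct a fiber on which this class is not effective.
We begin with the central component.

\begin{lemma}\label{lem:center}
On an elliptic curve $B$ there is an extension
$$
0\longrightarrow N_B\longrightarrow V_B\longrightarrow\cO_B\longrightarrow0,\qquad\deg N_B=e,
$$
such that $Y=\PP(V_B)$ is a nontrivial $\PP^1$-bundle on which $S+bF$ is nef.
\end{lemma}

\begin{proof}
For $e\geq0$ take $V_B=N_B\oplus\cO_B$ with $N_B$ nontrivial.
The cone of curves is spanned by $S$ and $F$, so nefness follows from $L\cdot S\geq0$.

For $e<0$ choose a rank two bundle $W$ of degree $-e$, stable if $e$ is odd, and a sum of two nonisomorphic line bundles of equal degree if $e$ is even.
Then $h^0(W)=-e$, and $W$ has a nowhere vanishing section.
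For $e=-1$ this follows from stability.
For $e=-2$ we have $W=\cO_B(p)\oplus\cO_B(p')$ with $p\neq p'$.
For $e\leq-3$ it follows from $h^0(W(-p))=-e-2$ for all $p\in B$.
Take $V_B=W\otimes(\det W)^{-1}$.
This bundle is semistable, so $L^2>0$ and $L\cdot F>0$ imply that $L$ is nef.
\end{proof}

Choose distinct points $q_1,\ldots,q_h\in B$ and formal sections $\varphi_i$ of $Y$, disjoint from $S$, to which Proposition~\ref{prop:balance} applies.
For $i\leq s$, Proposition~\ref{prop:tail} with the data $r_i,m_i,k,\mu_i$ provides a pointed elliptic curve $T_i$ and a line bundle $A_i$.
Attach $T_i$ to $B$ by identifying its marked point with $q_i$.
Glue $V_B$ to $A_i\oplus\cO_{T_i}$, compatibly with the maps to $\cO$, so that $A_i$ matches $N_B$ and $\cO_{T_i}$ matches the line $\varphi_i(q_i)$.
Attach $g-1-s$ further elliptic curves at other points of $B$, and extend the bundles trivially over them.
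We obtain a nodal curve $C_0$ of arithmetic genus $g$ and an extension
$$
0\longrightarrow N_0\longrightarrow V_0\longrightarrow\cO_{C_0}\longrightarrow0.
$$

Let $\cC$ be a projective smoothing of $C_0$ over $R=\CC[[t]]$ with regular total space, and lift $N_0$ to a line bundle $\cN$.
We may assume that \eqref{eq:nonspecial} holds on the generic fiber.
Indeed, the sections of $\cC$ through a fixed smooth point of $C_0$ are Zariski dense in the generic fiber.
Sums of $g$ differences of such sections therefore give a dense subset of its Jacobian, and twisting by them does not change $N_0$.
The map $H^1(\cC,\cN)\to H^1(C_0,N_0)$ is surjective because $H^2(\cC,\cN)=0$.
Hence the extension lifts to
\begin{equation}\label{eq:lift}
0\longrightarrow\cN\longrightarrow\cV\longrightarrow\cO_{\cC}\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:splitting}
For $i\leq s$, the sequence \eqref{eq:lift} has a splitting on the formal completion $\widehat{\cC}_i$ of $\cC$ along $T_i$ which induces the given splitting on $T_i$ and the formal section $\varphi_i$ on $B$.
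\end{lemma}

\begin{proof}
The conormal bundle of $T_i$ is $\cO_{T_i}(q_i)$.
Since $A_i$ is nontrivial of degree zero, $H^1(T_i,A_i(lq_i))=0$ for every $l\geq0$.
Filtering by the powers of the ideal of $T_i$ gives $H^1(\widehat{\cC}_i,\cN)=0$.
The two prescribed splittings agree at the node, so they define a splitting modulo $t$.
Its local lifts form a torsor under $t\cN\simeq\cN$, and this torsor is trivial.
\end{proof}

Over $\widehat{\cC}_i$, the splitting identifies the complement of $\PP(\cN)$ in $\PP(\cV)$ with the total space of $\cN$.
Let $y$ be the fiber coordinate.
Over $B$, the zero section $y=0$ is $\varphi_i$.

Extend scalars to $R'=R[t^{1/n}]$, where $n\delta_i\in\ZZ$ for all $i$, keeping the same notation for the family.
For $i\leq s$, lift the $r_i$ points given by Proposition~\ref{prop:tail} to $R$-points $(x_\alpha,y_\alpha)$ of the total space of $\cN$.
The $i$-th group will consist of the points
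\begin{equation}\label{eq:points}
(x_\alpha,t^{\delta_i}y_\alpha),\qquad 1\leq\alpha\leq r_i.
\end{equation}
For $i>s$, the $i$-th group will be any section of $\PP(\cV)$ through $\varphi_i(q_i)$.
This defines $r$ distinct points on the generic fiber, and hence a geometric fiber of our family of blow-ups.

\begin{proof}[Proof of Proposition~\ref{prop:empty}]
Suppose that the class is effective on this fiber.
Choose a section $p$ of $\cC$ through a smooth point of $C_0$ lying on $B$.
Every line bundle of degree $g$ on a curve of genus $g$ is effective.
Adding $g$ suitable fibers to our divisor, we therefore obtain a nonzero section $\sigma$ of
$$
\Sym^k\cV^\vee\otimes\cO_{\cC}((d+g)p)
$$
on the geometric generic fiber, with multiplicity at least $\mu_i$ at each point of the $i$-th group.
These conditions are linear over the fraction field of $R'$.
We may thus assume that $\sigma$ is defined over $R'$ and is nonzero on $C_0$.
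On every tail the bundle is a sum of line bundles of degree zero, so a section vanishing at the node vanishes on that tail.
It follows that $\sigma|_B\neq0$.
Let
$$
\Delta\equiv kL+(d+g-kb)F
$$
be its divisor on $Y$.
We shall prove that
\begin{equation}\label{eq:claim}
v_{\varphi_i,\delta_i}(\Delta)\geq k\delta_i\qquad(1\leq i\leq h).
\end{equation}
Since $d+g-kb<0$, this contradicts Proposition~\ref{prop:balance}.

For $i>s$ we have $\delta_i=1$, and the valuation is the multiplicity at $\varphi_i(q_i)$.
By specialization it is at least $\mu_i>k$.

Now fix $i\leq s$, and let $\ord$ be the order of vanishing along $T_i$, normalized by $\ord t=1$.
The completed local ring at the node is $R'[[z,u]]/(zu-t)$, where $z$ is a parameter on $B$ and $u$ is a parameter on $T_i$.
Each element has a unique expansion
$$
\psi=\sum_{a\geq0}c_az^a+\sum_{a>0}c'_au^a,\qquad c_a,c'_a\in R'.
$$
Let $\lambda\in\frac1n\ZZ$.
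As $z=t/u$, the inequality $\ord\psi\geq\lambda$ means that $\ord c_a\geq\lambda-a$ and $\ord c'_a\geq\lambda$ for all $a$.
It has two consequences:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\psi|_B$ vanishes to order at least $\lambda$ at $q_i$;
\item $(t^{-\lambda}\psi)|_{T_i}$ has a pole of order at most $\lambda$ at $q_i$, and is zero if $\lambda<0$.
\end{enumerate}
Indeed, the term $c_az^a$ can survive on $B$ only if $a\geq\lambda$.
After division by $t^\lambda$, it can survive on $T_i$ only if $a\leq\lambda$.

Using Lemma~\ref{lem:splitting}, write $\sigma=\sum_{j=0}^k\sigma_jy^j$ along $T_i$, where $\sigma_j$ is a formal section of $\cN^{-j}$.
Put
$$
\nu=\min_j\{\ord\sigma_j+\delta_ij\},\qquad
f=\sum_{j=0}^k\bigl(t^{\delta_ij-\nu}\sigma_j\bigr)\big|_{T_i}\,y^j.
$$
Then $f$ is the reduction of $t^{-\nu}\sigma(x,t^{\delta_i}y)$, and it is nonzero by the choice of $\nu$.
By \eqref{eq:points}, it has multiplicity at least $\mu_i$ at the $r_i$ points of Proposition~\ref{prop:tail}.
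Its $j$-th coefficient is regular away from $q_i$, and by (b) it has a pole of order at most $\nu-\delta_ij$ there.
Proposition~\ref{prop:tail} therefore forces $\nu>k\delta_i$.
By (a), $\sigma_j|_B$ vanishes at $q_i$ to order at least $\nu-\delta_ij>\delta_i(k-j)$ for every $j$.
This proves \eqref{eq:claim}.
\end{proof}

\section{Nefness and proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
The conditions are necessary, as one sees by intersecting with $S$, $E_i$ and $F-E_i$ and by taking the square.
For the converse, rescale so that $L=S+bF$, and omit the points with $m_i=0$.

We first reduce to $\sum m_i^2=L^2>0$.
Since the nef cone is closed, we may add a small multiple of $F$ and assume $L^2>0$.
Nefness is preserved if multiplicities are lowered while remaining nonnegative, and if points are forgotten.
We are thus free to raise multiplicities and to add very general points.
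If $\sum m_i^2<L^2$ and some value in $(0,1)$ occurs, raise all multiplicities with that value until equality holds or they reach $1$.
If the inequality is still strict, at most $g-2$ values in $(0,1)$ occur.
In that case add sufficiently many points, with a common multiplicity less than $1$ chosen to give equality.

Now group the points as in \eqref{eq:groups}, and index the weights by the groups.
Raising the weights $m_i<1$ slightly and increasing $b$ accordingly, we may assume that the $\delta_i=r_im_i^2$ are rational and that \eqref{eq:numerical} holds.
The general case follows by taking a limit.
Put
$$
D=L-\sum_{i=1}^hm_i\mathbf E_i,
$$
so that $D^2=0$ and $D\cdot F=1$.

Suppose that $D\cdot\Gamma<0$ for an irreducible curve $\Gamma$.
For small $\tau>0$, the class $D-\tau\Gamma$ has positive square and positive intersection with the nef class $F$.
It is therefore big, and so is $D$.
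As the big cone is open, there is a big rational class
$$
S+b'F-\sum_{i=1}^hm_i'\mathbf E_i\qquad\text{with }b'<b\text{ and }m_i'>m_i.
$$
For large and divisible $k$, its $k$-th multiple is effective and satisfies the inequalities of Proposition~\ref{prop:empty}.
This contradiction shows that $D$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seshadri}]
An ample class satisfies $L\cdot F>0$ and $L\cdot S>0$.
Since $g-1\geq1$, Theorem~\ref{thm:nef} applies to equal multiplicities $m\geq0$.
It says that $L-m\sum E_i$ is nef exactly when $m\leq L\cdot F$ and $rm^2\leq L^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:negative}]
Put $k=\Gamma\cdot F>0$.
The curve $\Gamma$ meets $S$, $E_i$ and $F-E_i$ nonnegatively, and so does the class
$$
D=\Gamma-\frac{\Gamma^2}{2k}F,
$$
which has square zero.
If the numbers $\Gamma\cdot E_i$ took at most $g-1$ values in $(0,k)$, then $D$ would be nef by Theorem~\ref{thm:nef}.
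This is impossible, because $D\cdot\Gamma=\Gamma^2/2<0$.
\end{proof}

\section{Further remarks and open questions}

The proof uses the genus in two ways.
The central component must have positive genus for Lemma~\ref{lem:sections}, and each multiplicity strictly between $0$ and $L\cdot F$ needs a tail of its own.

The resulting hypothesis $g\geq2$ in Theorem~\ref{thm:seshadri} is sharp.
On $\PP^1\times\PP^1$, a curve of bidegree $(1,1)$ through three points gives
$$
\eps(\cO(1,1);p_1,p_2,p_3)\leq\frac23<\sqrt{\frac23}.
$$
On the elliptic ruled surface with $e=-1$, the pencil $|-2K_X|$ has class $4S-2F$.
If $L\cdot F=1$, its members have $L$-degree $2L^2$, which is smaller than both $1$ and $\sqrt{L^2/r}$ when $L^2<1/(4r)$.
Generality of the bundle is needed as well: on $C\times\PP^1$ the horizontal curves violate the formula for classes close to their own.

\begin{question}
Does Theorem~\ref{thm:nef} hold for every $g\geq2$ and every $e$ without a bound on the number of distinct multiplicities?
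\end{question}

\begin{question}
Which additional curves are needed to compute all multipoint Seshadri constants on very general elliptic ruled surfaces?
\end{question}

\begin{thebibliography}{99}

\bibitem{Biran}
P.~Biran, \emph{Symplectic packing in dimension $4$}, Geom. Funct. Anal. \textbf{7} (1997), 420--437.

\bibitem{Biswas}
I.~Biswas, \emph{Parabolic bundles as orbifold bundles}, Duke Math. J. \textbf{88} (1997), 305--325.

\bibitem{Bruce}
J.~Bruce, \emph{A tropical viewpoint on the Nagata--Biran--Szemberg conjecture}, arXiv:2610.41931.

\bibitem{Cao}
X.~Cao, \emph{Strict Nagata inequalities on very general complete intersection surfaces}, arXiv:2612.00688.

\bibitem{EH}
D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{FG}
L.~Fuentes Garc\'ia, \emph{Seshadri constants on ruled surfaces: the rational and the elliptic cases}, Manuscripta Math. \textbf{119} (2006), 483--505.

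\bibitem{HJSS}
K.~Hanumanthu, C.~J.~Jacob, Suhas~B.~N. and A.~K.~Singh, \emph{Rationality of Seshadri constants on blow-ups of ruled surfaces}, arXiv:2407.18678.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{LU}
A.~Laface and L.~Ugaglia, \emph{Maximal multipoint Seshadri constants and non-polyhedral nef cones}, arXiv:2612.07738.

\bibitem{LN}
H.~Lange and M.~S.~Narasimhan, \emph{Maximal subbundles of rank two vector bundles on curves}, Math. Ann. \textbf{266} (1983), 55--72.

\bibitem{MS}
V.~B.~Mehta and C.~S.~Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem{OAI1}
OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{OAI2}
OpenAI, \emph{Maximal Seshadri constants on arbitrary polarized surfaces}, preprint, 2026, \texttt{github.com/openai/math}.

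\bibitem{Petrakiev}
I.~Petrakiev, \emph{Homogeneous interpolation and some continued fractions}, Trans. Amer. Math. Soc. Ser. B \textbf{1} (2014), 23--44.

\bibitem{Rollenske}
S.~Rollenske, \emph{Transforming local positivity: from minimal valuations to irrational Seshadri constants}, arXiv:2611.18289.

\bibitem{Tevelev}
J.~Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\end{thebibliography}

\end{document}
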